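\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qi}{Q^{\mathtt i}}
\newcommand{\Qr}{Q^{\mathtt r}}
\newcommand{\omu}{\overline{\mu}}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\Co}{\mathcal{C}_0}
\newcommand{\halmos}{\quad\hfill\mbox{$\Box$}\par\medskip}
\begin{document}

{\Large\bf Ergodic branching diffusions with immigration:\\
short proofs for continuity of the invariant occupation density\\
and for the rate of estimation of the diffusion coefficient\par}

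\bigskip
Claude. Autonomous unpublished manuscript
\bigskip

{\small
{\bf Abstract: }
Hammer, H\"opfner and Berg proved that the invariant occupation measure of a subcritical branching diffusion with immigration has a continuous Lebesgue density, given heat kernel bounds for the motion and convolution bounds for the offspring. They also gave a nonparametric rate for estimating the diffusion coefficient from unlabelled high-frequency observations. We give short proofs of both theorems, independent of each other.

The density theorem follows, under the original hypotheses, from one convolution inequality whose kernel has small mass. The rate follows by comparing the estimator with one built from true increments at stopping times, and this needs fewer hypotheses than before. Short proofs of the accompanying results on moments and on particle identification are included.

{\bf Key words: } branching diffusions, immigration, invariant occupation density, high-frequency observation, kernel estimation
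}

\bigskip\bigskip

A branching diffusion with immigration (BDI) is a finite system of particles in $\R^d$ which diffuse, die and reproduce independently, and which is fed by a Poisson stream of newcomers. The construction of branching Markov processes goes back to Ikeda, Nagasawa and Watanabe \cite{INW-69}. Statistical questions about BDI lead to the invariant occupation measure $\omu$, the mean measure of the particles in equilibrium. For offspring born where the parent dies, L\"ocherbach \cite{Lo-04} obtains a continuous density for $\omu$ by Malliavin calculus, and H\"opfner and L\"ocherbach \cite{HL-05} by stochastic flows. Hammer \cite{Ha-12} allows scattered offspring and studies the invariant measure on configurations by Fourier methods. Brandt \cite{Br-05} and Berg \cite{Be-15} consider the matching of particles between discrete observations, and inference based on it.

The present note concerns the paper of Hammer, H\"opfner and Berg \cite{HHB-19}, which treats general non-local branching. Its central probabilistic result (theorem 2.1.6 there) says that $\omu$ has a continuous density vanishing at infinity. Its final statistical result (theorem 4.3.1 there) says that in dimension one a kernel estimator of the diffusion coefficient has the classical nonparametric rate. We prove both, as theorems \ref{density} and \ref{rate}, without using any result of \cite{HHB-19}. We know of no other proofs of these two theorems than the original ones.

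For the density, \cite{HHB-19} expands $\omu$ in a series over generations. Each term is shown to be continuous by an induction which uses Bessel function asymptotics and Pratt's lemma. Uniform convergence then comes from a second operator expansion and from Fourier bounds on convolution powers of a truncated Green function. We keep one ingredient, the splitting of the resolvent at a time $\vep$, but apply it to $\omu$ as a whole and take $\vep$ small. The density $\gamma$ then satisfies
$$
0\;\le\;\gamma-u_\vep\;\le\;a(\vep)+\gamma*k_\vep\,,
$$
where $u_\vep$ is continuous and vanishes at infinity, $a(\vep)\to0$ and $\|k_\vep\|_1\to0$. This inequality forces $\gamma$ to be bounded, and then to be the uniform limit of the $u_\vep$. The tools are H\"older's inequality, dominated convergence, and the truncation familiar from Stampacchia's maximum principle \cite{St-65}. Making a perturbation small by shortening time is standard for Schr\"odinger semigroups, see Aizenman and Simon \cite{AS-82}.

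For the rate, \cite{HHB-19} passes through the density theorem, third moments of the population size, a bound on close pairs of particles, a structure theorem for the regression scheme, and an approximation result of Genon-Catalot and Jacod \cite{GJ-93}. Our proof needs none of these. It rests on one lemma, proved by a drift argument in the manner of Foster \cite{Fo-53}: when a cell of the regression scheme can first be filled, the population has bounded expected size. The rest is a comparison with true increments and a bias--variance computation as in Tsybakov \cite{Tsy-08}.

Section \ref{setting} describes the model and derives a balance equation for $\omu$. Section \ref{invariant} proves the density theorem, section \ref{reconstruction} treats the matching of particles, and section \ref{regression} proves the rate. Theorems \ref{moments} and \ref{identification}, on moments and on the proportion of correct matchings, cover the other main results of \cite{HHB-19}; neither is used for the density or the rate. We do not treat the regression schemes of \cite{HHB-19} in dimension $d\ge2$, for which no rate is stated there.

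\section{Branching diffusions with immigration: the setting}\label{setting}

We fix the model and the standing assumptions, which are those of \cite{HHB-19}. We then prove the one identity for $\omu$ on which the density theorem depends.

\subsection{The particle system}

Put $E:=\R^d$. A configuration $x$ is a finite collection of points of $E$, viewed as a point measure; the order of the points plays no role here. We write $\ell(x)$ for their number, $x(f)$ for the sum of $f$ over them, and $\delta$ for the void configuration. The BDI process $(\eta_t)$ is the configuration-valued strong Markov process defined by the following rules.

{\bf (A1)} Particles move independently according to $d\xi_t=b(\xi_t)\,dt+\si(\xi_t)\,dW_t$, with $b$ and $\si$ Lipschitz. The solution starting from $y$ is denoted by $\xi^y$.

{\bf (A2)} Independently of the others, a particle at $y$ dies at rate $\kappa(y)>0$. It is replaced by a random configuration of children whose law depends measurably on $y$. There are $k$ children with probability $p_k(y)$, and $\rho(y):=\sum_k k\,p_k(y)$. The mean measure of the children is $\rho(y)\Qr(y,\cdot)$, where $\Qr$ is a transition probability on $E$. The functions $\kappa$ and $\rho$ are measurable and bounded.

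{\bf (A3)} Immigrants arrive one at a time at rate $c\in(0,\infty)$, at independent positions with law $\Qi$.

We write $\PP_x$, $\EE_x$ for the process started from $x$. The \emph{family} of a particle consists of that particle and all its descendants. It is convenient to let the diffusion path of every particle run on after its death, with no effect on $\eta$. The filtration $(\mathcal F_t)$ records these paths and all births, deaths and immigrations up to time $t$.

We use the following kernels on $E$, which act on measures from the right:
$$
P_t(y,f):=\EE\Big(f(\xi^y_t)\,e^{-\int_0^t\kappa(\xi^y_s)ds}\Big),\qquad
R:=\int_0^\infty P_t\,dt,\qquad
J(y,\cdot):=\kappa(y)\rho(y)\,\Qr(y,\cdot).
$$
Further, $M_t(y,\cdot)$ is the mean measure at time $t$ of a family founded at $y$ at time $0$, and $H:=\int_0^\infty M_t\,dt$. The letter $C$ denotes finite constants which may change from line to line.

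\subsection{Stationarity and the balance equation}

The following subcriticality condition is in force throughout.

\begin{assumption}\label{subcritical}
The function $y\mapsto H(y,1)$ is finite and $\Qi$-integrable.
\end{assumption}

\begin{lemma}\label{balance}
The BDI process has a unique invariant probability $\mu$. The invariant occupation measure $\omu(f):=\int x(f)\,\mu(dx)$ equals $c\,\Qi H$, is finite, and satisfies
\begin{equation}\label{eq:balance}
\omu\;=\;\omu P_\vep+\int_0^\vep\big(c\,\Qi+\omu J\big)P_t\,dt\qquad\text{for every }\vep>0 .
\end{equation}
\end{lemma}

Equation \eqref{eq:balance} sorts the living particles by age. Either a particle was present $\vep$ time units ago, or it has immigrated or been born since.

\subsection{Proof of lemma \ref{balance}}\label{proof-balance}

1) The time and place of death of a particle started at $y$ have law $ds\,P_s(y,dz)\,\kappa(z)$. Counting a family generation by generation therefore gives
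\begin{equation}\label{eq:generations}
M_t\;=\;P_t+\sum_{n\ge1}\int_{0<s_1<\dots<s_n<t}P_{s_1}J\,P_{s_2-s_1}J\cdots J\,P_{t-s_n}\;ds_1\cdots ds_n .
\end{equation}
The $n$-th term has mass at most $(\|\kappa\rho\|_\infty t)^n/n!$. The same bound holds without the last factor $P_{t-s_n}$, that is, for the mean number of births in generation $n$ up to time $t$. So there is no explosion, and $M_t(y,1)\le e^{\|\kappa\rho\|_\infty t}$. Integration in $t$ yields
\begin{equation}\label{eq:H}
H\;=\;\sum_{n\ge0}(RJ)^nR\;=\;R+HJR .
\end{equation}

2) We use the classical description of immigration as a Poisson superposition of families (see e.g.\ \cite{HKMPR-24}, section 2). Let immigrants arrive on the whole time axis $\R$, found independent families, and let $\eta_t$ be the sum of these families at time $t$. The mean measure of $\eta_t$ is $c\int_0^\infty\Qi M_s\,ds=c\,\Qi H$, which is finite. So $\eta$ is a stationary BDI process, and the law $\mu$ of $\eta_0$ is invariant. As a function of a marked Poisson process which commutes with time shifts, $\eta$ is ergodic.

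The probability that a family founded at $y$ is alive at age $t$ decreases in $t$ and is bounded by the integrable function $M_t(y,1)$. Hence all families die out. A process started from any $x$ at time $0$, with the same immigrant families from then on, thus eventually coincides with $\eta$. This proves uniqueness of $\mu$, which is the only use we make of pointwise finiteness in assumption \ref{subcritical}.

3) Put $\nu:=c\,\Qi+\omu J$. By \eqref{eq:H} we have $\omu=\nu R$. Now \eqref{eq:balance} follows from $R=RP_\vep+\int_0^\vep P_t\,dt$.\halmos

\begin{rem}
In the hypotheses of \cite{HHB-19}, $M_t(y,1)$ appears as $\EE\exp(-\int_0^t[\kappa(1-\rho)](\widetilde\xi_s)\,ds)$, where $\widetilde\xi$ starts at $y$, moves like $\xi$, and jumps at rate $\kappa\rho$ according to $\Qr$. The two agree, by the usual many-to-one argument. Between jumps, the probability $e^{-\int\kappa\rho}$ of not jumping and the weight $e^{-\int\kappa(1-\rho)}$ multiply to $e^{-\int\kappa}$, and each jump contributes $J$. Hence paths with $n$ jumps give the $n$-th term of \eqref{eq:generations}.
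\end{rem}

\section{The invariant occupation density, and moments of the invariant probability}\label{invariant}

This section contains the two theorems of \cite{HHB-19} on the equilibrium (2.1.6 and 2.1.3 there), with unchanged hypotheses. They are stated first and proved in subsections \ref{proof-density} and \ref{proof-moments}.

\subsection{Assumptions and theorems}

We write $\Co(E)$ for the continuous functions on $E$ which vanish at infinity.

\begin{assumption}\label{heat}
There are $t_0>0$ and $C_1>0$ such that for $0<t\le t_0$ and $y\in E$, the measure $P_t(y,\cdot)$ has a continuous Lebesgue density $p_t(y,\cdot)$ with
$$
p_t(y,z)\;\le\;g_t(z-y),\qquad g_t(v):=C_1\,t^{-d/2}\,e^{-|v|^2/(2C_1t)} .
$$
\end{assumption}

These densities are jointly measurable in $(t,y,z)$, since they are limits of averages over small balls.

\begin{assumption}\label{convolution}
There is a finite measure $\widehat Q$ on $E$ such that $\Qr(y,B)\le\widehat Q(B-y)$ for all $y\in E$ and all Borel sets $B$.
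\end{assumption}

\begin{thm}\label{density}
Assume \ref{heat} and \ref{convolution}. In case $d\ge2$, assume also that $\Qi$ has a Lebesgue density in $L^p(\R^d)$ for some $p\in(\frac d2,\infty]$. Then $\omu$ has a Lebesgue density in $\Co(E)$.
\end{thm}

The second theorem requires a uniform form of subcriticality.

\begin{assumption}\label{stable}
We have $\ \limsup_{t\to\infty}\frac1t\log\sup_{y}M_t(y,1)<0$.
\end{assumption}

Since $M_t(y,1)\le e^{\|\kappa\rho\|_\infty t}$, this implies that for some $t_*>0$
\begin{equation}\label{eq:stable}
\sup_yH(y,1)<\infty\qquad\text{and}\qquad\sup_yM_t(y,1)\le\tfrac12\quad\text{for all }t\ge t_* .
\end{equation}

\begin{thm}\label{moments}
Assume \ref{stable}, and let $q\ge2$ be an integer with $\sup_y\sum_kk^qp_k(y)<\infty$. Then $\mu(\ell^q)<\infty$.
\end{thm}

\subsection{Proof of theorem \ref{density}}\label{proof-density}

1) We turn \eqref{eq:balance} into an inequality between densities. Let $0<\vep\le t_0$. By \ref{heat}, the right hand side of \eqref{eq:balance} is absolutely continuous, so $\omu$ has a density $\gamma\in L^1$. We look at its three contributions.

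The measure $\omu P_\vep$ has the density $u_\vep(z):=\int\omu(dy)\,p_\vep(y,z)$. The functions $p_\vep(y,\cdot)$ lie in $\Co(E)$ and are bounded by $g_\vep(0)$, and $\omu$ is finite. So $u_\vep\in\Co(E)$ by dominated convergence.

For the immigrants, we have $\|\Qi*g_t\|_\infty\le g_t(0)=C_1t^{-1/2}$ if $d=1$. If $d\ge2$, H\"older's inequality with the conjugate exponent $p'$ gives $\|\Qi*g_t\|_\infty\le C\|g_t\|_{p'}\le Ct^{-d/(2p)}$. Both bounds are integrable at $t=0$, so
$$
a(\vep):=c\int_0^\vep\|\Qi*g_t\|_\infty\,dt
$$
is finite and tends to $0$ with $\vep$.

For the newborn, \ref{convolution} shows that $\omu J$ has a density bounded by $\|\kappa\rho\|_\infty\,\gamma*\widehat Q$. Put $k_\vep:=\|\kappa\rho\|_\infty\int_0^\vep\widehat Q*g_t\,dt$. Since $\|g_t\|_1$ does not depend on $t$, we have $\|k_\vep\|_1=C_2\,\vep$ for a constant $C_2$.

Thus \eqref{eq:balance} gives
\begin{equation}\label{eq:key}
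0\;\le\;\gamma-u_\vep\;\le\;a(\vep)+\gamma*k_\vep\qquad\text{almost everywhere.}
\end{equation}

2) We show that $\gamma$ is bounded. Fix $\vep$ with $C_2\,\vep\le\frac12$. Put $m:=\|u_\vep\|_\infty+a(\vep)$ and $f:=(\gamma-2m)^+\in L^1$. Inserting $\gamma\le2m+f$ on the right of \eqref{eq:key}, we get
$$
\gamma\;\le\;m+(2m+f)*k_\vep\;\le\;2m+f*k_\vep,\qquad\text{hence}\qquad f\le f*k_\vep .
$$
Integration gives $\|f\|_1\le\frac12\|f\|_1$. So $f=0$, that is, $\gamma\le2m$ almost everywhere.

3) Now let $\vep\downarrow0$ in \eqref{eq:key}:
$$
\|\gamma-u_\vep\|_\infty\;\le\;a(\vep)+C_2\,\vep\,\|\gamma\|_\infty\;\longrightarrow\;0 .
$$
As $\Co(E)$ is closed in $L^\infty$, the density $\gamma$ has a version in $\Co(E)$.\halmos

\subsection{Proof of theorem \ref{moments}}\label{proof-moments}

We show that the $q$-th moment contracts along the multiples of $t_*$. Kevei and Wiandt \cite{KW-20} use a contraction of this kind for Galton--Watson processes with finitely many types.

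1) The function $V:=(1+\ell)^q$ changes only at jumps. A death with $k$ children raises it by at most $qk^q(1+\ell)^{q-1}$, and an immigration by at most $2^qV$. Deaths occur at rate at most $\|\kappa\|_\infty\ell$, so $V(\eta_t)$ grows at mean rate at most $CV(\eta_t)$. Stop when $\ell$ first exceeds a given level, apply Gronwall's lemma, and remove the stopping by Fatou's lemma. This gives $\EE_xV(\eta_t)\le e^{Ct}V(x)$.

2) Let $\ell=\ell(x)$. Under $\PP_x$ we have $\ell(\eta_{t_*})=N_0+N_1+\dots+N_\ell$, where $N_0$ counts the members of immigrant families and $N_j$ those of the $j$-th initial family. These variables are independent, their $q$-th moments are uniformly bounded by 1), and $\EE_xN_j\le\frac12$ for $j\ge1$. Expand the $q$-th power of the sum. The products of $q$ distinct factors among $N_1,\dots,N_\ell$ contribute at most $(\ell/2)^q$ to the mean. There are at most $C(1+\ell)^{q-1}$ other products, each of bounded mean by H\"older's inequality. Hence, for a constant $C_3$,
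$$
\EE_x\,\ell(\eta_{t_*})^q\;\le\;2^{-q}\ell^q+C(1+\ell)^{q-1}\;\le\;\tfrac12\,\ell^q+C_3 .
$$

3) By iteration, $\EE_\delta\,\ell(\eta_{jt_*})^q\le2C_3$ for all $j$. In the stationary process of subsection \ref{proof-balance}, count at time $0$ only the families founded after time $-jt_*$. This number has the law of $\ell(\eta_{jt_*})$ under $\PP_\delta$, and it increases to $\ell(\eta_0)$ as $j\to\infty$. So $\mu(\ell^q)\le2C_3$.\halmos

\section{Identification of particles from discrete observations}\label{reconstruction}

From now on only the configurations $\eta_{i\Delta}$, $i\in\N_0$, are observed, without labels. We recall the matching rule of \cite{Br-05}, \cite{Be-15} and \cite{HHB-19}, and bound the probability that it fails. Section \ref{regression} uses only the two definitions and lemma \ref{onestep}.

\subsection{The reconstruction algorithm and its error probabilities}\label{matching}

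Fix $0<\la<\frac12$ and write $|\cdot|_\infty$ for the maximum norm on $\R^d$.

\begin{defn}
A configuration is \emph{$\vep$-wellspread} if any two of its particles differ by at least $\vep$ in every coordinate. A pair $(x,x')$ of nonvoid configurations is \emph{identifiable} if $x$ is $4\Delta^\la$-wellspread, $x'$ is $2\Delta^\la$-wellspread, and some bijection from the particles of $x$ to those of $x'$ moves each particle by less than $\Delta^\la$ in $|\cdot|_\infty$. This bijection is unique since $x'$ is $2\Delta^\la$-wellspread. The \emph{reconstruction algorithm} uses it to match the particles.
\end{defn}

\begin{defn}
Step $i$ is the time interval $(i\Delta,(i+1)\Delta]$. It is \emph{quiet} if it contains no death and no immigration, and the increment of every particle over it is less than $\Delta^\la$ in $|\cdot|_\infty$. It is \emph{good} if it is quiet and $\eta_{i\Delta}$ is nonvoid and $4\Delta^\la$-wellspread.
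\end{defn}

\begin{lemma}\label{onestep}
a) If step $i$ is good, then $(\eta_{i\Delta},\eta_{(i+1)\Delta})$ is identifiable and the algorithm matches all particles correctly.

b) Under \ref{heat}, we have $\PP_x(\text{step $0$ is not quiet})\le C(1+\ell(x))\,\Delta$ for all $x$ and all $\Delta\le t_0$.
\end{lemma}

The next theorem gives the error rates and limits of theorems 3.1.2, 3.1.6 and 3.1.7 in \cite{HHB-19}, with second instead of third moments of the offspring. Our good steps are also good in the sense of that paper, so the statements carry over to its terminology.

\begin{thm}\label{identification}
Assume \ref{heat}, \ref{stable} and $\sup_y\sum_kk^2p_k(y)<\infty$.

a) We have $\mu(\{x:x\text{ is not $\vep$-wellspread}\})=O(\vep)$ as $\vep\downarrow0$.

b) As $\Delta\downarrow0$,
\begin{align*}
\PP_\mu\big(\eta_0\ne\delta,\ \text{step $0$ is not good}\big)&=O(\Delta^\la),\\
\PP_\mu\big((\eta_0,\eta_\Delta)\text{ is identifiable},\ \text{step $0$ is not good}\big)&=O(\Delta).
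\end{align*}

c) Consider the first $\lfloor T/\Delta\rfloor$ steps as $\Delta\downarrow0$. The proportion of good steps converges in $\PP_\mu$-probability to $\frac1T\int_0^T1_{\{\eta_s\ne\delta\}}ds$ if $T$ is fixed, and to $1-\mu(\{\delta\})$ if $T\to\infty$. In both cases, the proportion of steps which start from a nonvoid configuration and are not good tends to $0$.
\end{thm}

\subsection{Proofs for subsection \ref{matching}}

{\bf Proof of lemma \ref{onestep}: } In a good step, each coordinate of the difference of two particles changes by less than $2\Delta^\la$. So the final configuration is $2\Delta^\la$-wellspread, and the true matching is the required bijection. This is a). The probability in b) is at most
$$
c\Delta+\ell(x)\Big(\|\kappa\|_\infty\Delta+\int_{|v|\ge\Delta^\la}g_\Delta(v)\,dv\Big).
$$
By Markov's inequality the integral is $O(\Delta^{m(1/2-\la)})$ for every $m$, hence $O(\Delta)$.\halmos

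{\bf Proof of theorem \ref{identification}: } 1) Call two particles close if they differ by less than $\vep$ in some coordinate. As observed in \cite{HHB-19}, two given particles are both alive and close after a time $t\le t_0$ with probability at most $C\vep t^{-1/2}$, wherever they start. Indeed, condition on the first, and use that a coordinate slab of width $2\vep$ has $g_t$-mass at most $C\vep t^{-1/2}$.

A pair alive at time $t_0$ was either present at time $0$ or formed at a jump in $(0,t_0]$. A jump which brings $k$ new particles into a population of size $\ell$ forms at most $k\ell+k^2$ pairs. Under $\PP_\mu$, pairs are therefore formed at mean rate at most $C\mu((1+\ell)^2)$, which is finite by theorem \ref{moments}. By the strong Markov property at the jumps, the mean number of close pairs at time $t_0$ is at most
$$
C\vep\,\mu\big((1+\ell)^2\big)\Big(t_0^{-1/2}+\int_0^{t_0}(t_0-s)^{-1/2}ds\Big)\;=\;O(\vep).
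$$
Since $\eta_{t_0}$ has law $\mu$, this proves a).

2) By lemma \ref{onestep}, step $0$ fails to be quiet with $\PP_\mu$-probability $O(\Delta)$. A quiet step with identifiable endpoints is good, which gives the second bound in b). The first follows on adding a) with $\vep=4\Delta^\la$.

3) If step $i$ is quiet and $\eta_{i\Delta}$ is $4\Delta^\la$-wellspread, the indicator that the step is good equals $\frac1\Delta\int_{i\Delta}^{(i+1)\Delta}1_{\{\eta_s\ne\delta\}}ds$. So the proportion of good steps among the first $N$ differs from $\frac1{N\Delta}\int_0^{N\Delta}1_{\{\eta_s\ne\delta\}}ds$ by $O(\Delta^\la)$ in $L^1(\PP_\mu)$, uniformly in $N$. This gives both limits in c), the second by the ergodic theorem. The last assertion of c) follows from b) and stationarity.\halmos

\section{Kernel estimation of the diffusion coefficient in dimension $d=1$}\label{regression}

In this section $d=1$, the process runs under $\PP_\mu$, and $\si(y)\ne0$ for all $y$, as in \cite{HHB-19}. The regression scheme and the estimator are taken from that paper without change.

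\subsection{The regression scheme and the rate}

Fix a compact interval $A$ of length $|A|>0$. Divide it into $n:=\lfloor|A|\,\Delta^{-1/2}\rfloor$ cells $A_1,\dots,A_n$, which are intervals of equal length $w:=|A|/n$. We always take $\Delta\le1$ small, so that
$$
\sqrt\Delta\;\le\;w\;\le\;2\sqrt\Delta\;<\;4\Delta^\la .
$$
A $4\Delta^\la$-wellspread configuration then has at most one particle in each cell.

\begin{defn}
For $1\le\al\le n$, let $\tau_\al$ be the first $i\in\N_0$ such that $(\eta_{i\Delta},\eta_{(i+1)\Delta})$ is identifiable and $\eta_{i\Delta}$ has a particle in $A_\al$. Let $X_\al$ be the position of this particle, and let $X_\al+\sqrt\Delta\,Z_\al$ be the position with which the algorithm matches it. Thus $X_\al\in A_\al$ and $|Z_\al|<\Delta^{\la-1/2}$.
\end{defn}

For $\beta>1$ let $\beta'$ be the largest integer strictly below $\beta$. The H\"older class $\mathcal H(\beta,L)$ consists of the $\beta'$ times differentiable functions $f$ with $|f^{(\beta')}(y)-f^{(\beta')}(z)|\le L|y-z|^{\beta-\beta'}$ for all $y,z$. Let $K$ vanish outside $[-1,1]$, be Lipschitz on $(-1,1)$, and satisfy $\int K=1$ and $\int v^jK(v)\,dv=0$ for $1\le j\le\beta'$. With $h:=n^{-1/(2\beta+1)}$ and $K_h(v):=\frac1hK(\frac vh)$, the estimator is
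$$
\widehat{\si^2_\Delta}(a)\;:=\;\sum_{\al=1}^nw\,K_h(X_\al-a)\,Z_\al^2 .
$$

\begin{thm}\label{rate}
Assume \ref{heat} and \ref{stable}. Let $\si^2\in\mathcal H(\beta,L)$ with $\beta>1$, and let $\frac38\le\la<\frac12$. Then for small $\Delta$ all $\tau_\al$ are almost surely finite, and at every interior point $a$ of $A$
$$
\limsup_{\Delta\downarrow0}\;n^{\frac{2\beta}{2\beta+1}}\;\EE_\mu\Big(\big|\widehat{\si^2_\Delta}(a)-\si^2(a)\big|^2\Big)\;<\;\infty .
$$
\end{thm}

This contains theorem 4.3.1 of \cite{HHB-19}, where $\beta\ge2$ and $\la\ge\frac12-\frac1{8(2\beta+1)}\ge\frac{19}{40}$. Assumption \ref{convolution}, higher moments of the offspring, and positivity of the occupation density on $A$ are assumed there but not here.

\subsection{Proof of theorem \ref{rate}}

The index $\tau_\al$ depends on the very increment which it selects, so the Markov property cannot be applied at time $\tau_\al\Delta$. We shall work at an earlier stopping time, and need to know the size of the population there.

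We use two textbook facts on the motion (\cite{KS-91}, sections 5.3 and 5.5). First, a one-dimensional diffusion with Lipschitz coefficients and nowhere vanishing $\si$ reaches any point from any other with positive probability. Second, uniformly in $y\in A$ and $t\le1$,
\begin{equation}\label{eq:sde}
\|\xi^y_t-y\|_8\le C\sqrt t\,,\qquad\|\xi^y_t-y-\si(y)W_t\|_2\le Ct .
\end{equation}
The second bound in \eqref{eq:sde} follows from the first by It\^o's isometry and the Lipschitz property. In this subsection, $\|\cdot\|_2$ and $\|\cdot\|_8$ are norms of random variables, and constants depend neither on $\al$ nor on $\Delta$.

\begin{lemma}\label{waiting}
Let $\Lambda_\al$ be the first observation time at which the configuration consists of a single particle, located in $A_\al$. For small $\Delta$ we have $\EE_x\Lambda_\al\le C(1+\ell(x))$ for all $x$, and $\EE_\mu\,\ell(\eta_S)\le C$ for every stopping time $S\le\Lambda_\al$.
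\end{lemma}

{\bf Proof: } 1) We first show that a lone immigrant is observed in $A_\al$ with probability bounded below. Choose $r$ with $A\subset[-r,r]$ and $\Qi([-r,r])>0$. There are $t_1,\pi_1>0$ such that the diffusion gets from $-r$ to $r$ within time $t_1$ with probability at least $\pi_1$, and likewise from $r$ to $-r$. By continuity of paths and the strong Markov property, the same bound holds from any point of $[-r,r]$ to any other, in particular to the centre $z$ of $A_\al$. Once $z$ is reached, the next observation comes after some time $s\le\Delta$. By $w\ge\sqrt\Delta$, \eqref{eq:sde} and Chebyshev's inequality,
$$
\PP(\xi^z_s\in A_\al)\;\ge\;\PP\big(|W_1|\max_A|\si|<\tfrac14\big)-C\Delta\;\ge\;\pi_2\;>\;0
$$
for small $\Delta$.

Put $t_2:=t_1+2$, and suppose that the system is void at a given time $t$. With probability $c\,e^{-ct_2}\Qi([-r,r])$, exactly one immigrant arrives in $(t,t+t_2]$, and it does so by time $t+1$ and in $[-r,r]$. Given its path, it survives until $t+t_2$ with probability at least $e^{-\|\kappa\|_\infty t_2}$. Hence $\Lambda_\al\le t+t_2$ with probability at least a constant $\pi_3>0$.

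2) Let $T$ be the smallest multiple of $\Delta$ with $T\ge t_*+t_2$. By \eqref{eq:stable}, each initial family is extinct at time $t_*$ with probability at least $\frac12$. So $\PP_x(\eta_{t_*}=\delta)\ge e^{-ct_*}2^{-\ell(x)}$. With $\pi:=\pi_3e^{-ct_*}$, step 1), \eqref{eq:stable} and $\omu=c\,\Qi H$ give
$$
\PP_x(\Lambda_\al\le T)\ge\pi\,2^{-\ell(x)},\qquad\EE_x\,\ell(\eta_T)\le\tfrac12\ell(x)+\omu(E).
$$
Choose $N$ so large that $\frac j2+N\pi2^{-j}\ge\omu(E)+1$ for all $j\in\N_0$. Then $V:=\ell+N$ satisfies
$$
\EE_x\big(V(\eta_T);\,\Lambda_\al>T\big)\;\le\;V(x)-1 .
$$
By the Markov property, the nonnegative numbers $v_j:=\EE_x(V(\eta_{jT});\,\Lambda_\al>jT)$ satisfy $v_{j+1}\le v_j-\PP_x(\Lambda_\al>jT)$. Summing over $j$ gives $\EE_x\Lambda_\al\le TV(x)$, which is the first assertion.

3) By \eqref{eq:H} and \eqref{eq:stable}, the mean number of particles which ever belong to a family founded at $y$ is $\sum_{j\ge0}(RJ)^j(y,1)=1+HJ(y,1)\le C$. Every particle alive at time $S$ belongs to an initial family or to one founded by time $S$. Whether an immigrant arrives by time $S$ is known at its arrival, before its family evolves. The mean number of such arrivals is $c\,\EE_\mu S$ by optional stopping. Therefore
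$$
\EE_\mu\,\ell(\eta_S)\;\le\;C\big(\omu(E)+c\,\EE_\mu\Lambda_\al\big),
$$
which is bounded by step 2).\halmos

{\bf Proof of theorem \ref{rate}: } 1) By lemma \ref{waiting} and the Markov property, a lone particle is observed in $A_\al$ infinitely often. By lemma \ref{onestep}, for small $\Delta$ each such observation starts a good step with conditional probability at least $\frac12$. So $\tau_\al<\infty$ almost surely.

Let $S_\al$ be the first observation time at which the configuration is $4\Delta^\la$-wellspread and has a particle in $A_\al$. This is a stopping time, and $S_\al\le\Lambda_\al$. Let $X'_\al$ be the position of that particle. Let $\sqrt\Delta\,Z'_\al$ be the increment of its diffusion path over $[S_\al,S_\al+\Delta]$, whether or not the particle survives. By the Markov property and \eqref{eq:sde},
$$
\|Z'_\al\|_8\le C,\qquad\EE_\mu\big(Z_\al'^{\,2}\mid\mathcal F_{S_\al}\big)=v(X'_\al),\qquad\sup_A|v-\si^2|\le C\sqrt\Delta\,,
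$$
where $v(y):=\EE(\xi^y_\Delta-y)^2/\Delta$. Let $B_\al$ be the event that the step starting at $S_\al$ is not good. Outside $B_\al$ we have $\tau_\al\Delta=S_\al$ and $(X_\al,Z_\al)=(X'_\al,Z'_\al)$, by lemma \ref{onestep}~a). Lemmas \ref{onestep}~b) and \ref{waiting} give
\begin{equation}\label{eq:bad}
\PP_\mu(B_\al)\;\le\;C\Delta\;\EE_\mu\big(1+\ell(\eta_{S_\al})\big)\;\le\;C\Delta .
\end{equation}

With the weights $\omega_\al:=wK_h(X'_\al-a)$, we split the error $\widehat{\si^2_\Delta}(a)-\si^2(a)$ into
$$
D_1:=\widehat{\si^2_\Delta}(a)-\sum_\al\omega_\al Z_\al'^{\,2},\qquad
D_2:=\sum_\al\omega_\al\big(Z_\al'^{\,2}-v(X'_\al)\big),\qquad
D_3:=\sum_\al\omega_\al v(X'_\al)-\si^2(a).
$$
Only cells which meet $[a-h,a+h]$ contribute to these sums or to the estimator. There are at most $Ch/w$ such cells, and all weights are at most $Cw/h$ in absolute value.

2) The term $D_1$ is the cost of reconstruction. By the inequalities of Minkowski and H\"older, \eqref{eq:bad} and $\la\ge\frac38$,
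$$
\|D_1\|_2\;\le\;C\max_\al\big\|(Z_\al^2+Z_\al'^{\,2})1_{B_\al}\big\|_2
\;\le\;C\big(\Delta^{2\la-1}\Delta^{1/2}+\Delta^{1/4}\big)\;\le\;C\Delta^{1/4}.
$$

3) The summands of $D_2$ are orthogonal. Indeed, let $\al\ne\al'$. On $\{S_\al<S_{\al'}\}$, the summand with index $\al$ is known at time $S_{\al'}$, and the other has conditional mean zero given $\mathcal F_{S_{\al'}}$. The case $S_{\al'}<S_\al$ is symmetric. On $\{S_\al=S_{\al'}\}$, the two summands come from different particles, so they are conditionally independent and centred. Hence
$$
\|D_2\|_2^2\;\le\;C\,\frac hw\Big(\frac wh\Big)^2\;=\;C\,\frac wh .
$$

4) The term $D_3$ has a deterministic bound. Take $\Delta$ so small that $[a-h,a+h]\subset A$. Replacing $v$ by $\si^2$ costs at most $C\sqrt\Delta$. Since $X'_\al\in A_\al$, the resulting sum is a Riemann sum of mesh $w$ for $\si^2K_h(\cdot-a)$. This function has total variation at most $C/h$, so the sum is within $Cw/h$ of the integral $\int\si^2(a+hu)K(u)\,du$. By Taylor's formula and the vanishing moments of $K$, the integral is within $Ch^\beta$ of $\si^2(a)$. Thus
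$$
|D_3|\;\le\;C\big(\sqrt\Delta+w/h+h^\beta\big).
$$

Finally, $w$ and $\sqrt\Delta$ are of order $1/n$, and $\frac1n\le\frac1{nh}=h^{2\beta}=n^{-2\beta/(2\beta+1)}$. So each of $D_1$, $D_2$, $D_3$ has second moment $O(n^{-2\beta/(2\beta+1)})$.\halmos

\end{document}
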